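\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{On consistency of corner equations.\\ The ideal of octahedron relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Boll, Petrera and Suris showed that the corner equations of every ABS
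quad-equation follow from two octahedron relations, provided that one may divide by
suitable polynomials. We prove that the octahedron relations form a space of dimension
exactly four, and that they generate the prime ideal of all relations between the six
fields, so that no division is needed. Our main theorem extends this from one cube to
any dimension $m$: the octahedron relations generate all polynomial relations between
the fields $x_i$, $x_{ij}$ of the $m$-cube. Their solutions, including all singular
ones, thus form a single reduced and irreducible variety of dimension $m+1$. For the
next two layers of the cube the corresponding statement is false in general.

\medskip\noindent\emph{Keywords:} pluri-Lagrangian systems, corner equations,
octahedron relations, multi-dimensional consistency, prime ideals
\end{abstract}

\section{Introduction}

The subject of this paper is the algebra behind the variational formulation of
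integrable quad-equations. These equations were classified by Adler, Bobenko and Suris
(ABS) on the basis of their consistency around a cube \cite{ABS1}. Lobb and Nijhoff
\cite{LN} attached to them discrete Lagrangian 2-forms, whose action is to be critical
on every quad-surface in $\Z^m$. Boll, Petrera and Suris \cite{BPS1} studied the
resulting Euler-Lagrange equations in their own right. Their building blocks are the
six \emph{corner equations} of an elementary cube, which involve only the fields
$x_1,x_2,x_3,x_{12},x_{13},x_{23}$ at the vertices of an octahedron.

The main result of \cite{BPS2} is that these six equations always admit two independent
multi-affine consequences, the \emph{octahedron relations}, and can be recovered from
them. The recovery takes place in a fractional ideal, that is, it involves
denominators. This leaves three questions.
\begin{itemize}
\item What are all the octahedron relations?
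\item Can the denominators be removed, so that singular solutions are described too?
\item In what sense are octahedron relations multi-dimensionally consistent? Most of
them are not consistent individually, and their place in the theory of integrability is
posed as an open problem in \cite[Section 7]{BPS2}.
\end{itemize}

We answer these questions for the whole ABS list. There are exactly four independent
octahedron relations. They are the maximal minors of a $3\times4$ matrix, and the
ordinary ideal which they generate is prime (Theorem~\ref{th:one}). In dimension $m$,
the fields $x_i$, $x_{ij}$ form $\binom{m+1}{4}$ overlapping octahedra. The relations of
all these octahedra together still generate a prime ideal, namely the ideal of all
relations between these fields (Theorem~\ref{th:main}). This is much stronger than
consistency for generic data, since it excludes any additional or multiple component of
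the solution set. The proofs rest on a few non-degeneracy properties of the ABS
equations. Only $H_3^0$ needs a separate computation.

\section{Corner equations and regular solutions}\label{sec:setting}

Fix $m\ge3$, an equation from the ABS list as normalized in \cite[Appendix A]{BPS2}, and
admissible parameters $\alpha_1,\dots,\alpha_m$. Admissibility, defined in
Appendix~\ref{app:ABS}, only excludes degenerate values such as $\alpha_i=\alpha_j$. The
quad-equations and the tetrahedron equations at the vertex $x$ are
\[
Q_{ij}:=Q(x,x_i,x_j,x_{ij};\alpha_i,\alpha_j)=0,\qquad
T_{ijk}(x,x_{ij},x_{ik},x_{jk})=0 .
\]
We put $x_{0i}:=x_i$ and $T_{0ij}:=Q_{ij}$. The fields other than $x$ are then labelled
by the $N=\binom{m+1}{2}$ edges $e$ of the complete graph on $\{0,\dots,m\}$. Each
triangle $\Delta$ of this graph carries a polynomial $T_\Delta$ in $x$ and the three
fields $x_e$, $e\subset\Delta$.

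Each four-element subset $K$ defines an \emph{octahedron}, with the six fields $x_e$,
$e\subset K$. If $0\in K$, it lies in a 3D cube and is of the \emph{first kind}.
Otherwise it is the middle layer of a 4D cube and is of the \emph{second kind}. When
fields take values in $\PP^1$, polynomials are homogenized in each variable separately.

\begin{defi}
A pair of variables of $T_\Delta$ is \emph{non-degenerate} if no choice of their values
in $\PP^1$ makes $T_\Delta$ vanish identically. A point $p\in(\PP^1)^N$ is \emph{tame}
if no $T_\Delta$ vanishes identically when two of its three fields $x_e$ are given
their values at $p$.
\end{defi}

The following facts are verified in Appendix~\ref{app:ABS}.

\begin{prop}\label{prop:ABS}
Every ABS equation has the following properties.
\begin{itemize}
\item[\rm(P1)] Each $T_\Delta$ is irreducible and of degree one in each of its four
variables.
\item[\rm(P2)] The rational functions $x_{ij}(x,x_i,x_j)$ defined by $Q_{ij}=0$ satisfy
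$T_{ijk}=0$.
\item[\rm(P3)] All pairs $(x,x_e)$ in all $T_\Delta$ are non-degenerate, except possibly
$(x,x_{ij})$ in $Q_{ij}$.
\end{itemize}
For the equations of the lists $Q$ and $A$, every point of $(\PP^1)^N$ is tame. For
$H_1$, $H_2$ and $H_3^1$, every point of $\C^N$ is tame.
\end{prop}

These properties are preserved by independent M\"obius transformations of the fields.

\begin{defi}[Regular solutions]
A \emph{regular solution} is a point of the graph of the rational map
$(x,x_1,\dots,x_m)\mapsto(x_{ij})$ from (P2). Let $Z\subset\PP^1\times(\PP^1)^N$ be the
closure of the set of regular solutions, and let $Y\subset(\PP^1)^N$ be its image under
the projection forgetting $x$. We denote by $\pp$ the prime ideal of $Y\cap\C^N$ in
$\R:=\C[x_e]$, and put
\[
\R_K:=\C[x_e:e\subset K],\qquad \pp_K:=\pp\cap\R_K .
\]
\end{defi}

Thus $\pp$ consists of all polynomial relations between the $x_e$ on regular solutions.

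\begin{lemma}\label{lem:tree}
On $Z$, any three variables of $T_\Delta$ are algebraically independent, and the fourth
is a rational function of them. For every spanning tree $\tau$, the $m+1$ fields $x$
and $x_e$, $e\in\tau$, are algebraically independent and generate the function field
$\C(Z)$.
\end{lemma}
\begin{proof}
The fields $x,x_i,x_j$ are independent by definition. So are $x,x_{ij},x_{ik}$, since by
(P1) the last two are non-constant M\"obius functions of $x_j$ and $x_k$ over
$\C(x,x_i)$. Hence every relation between the four variables of $T_\Delta$ is divisible
by $T_\Delta$, which gives the first claim. A subfield containing $x$ and two sides of a
triangle therefore contains the third side. By induction on the distance in $\tau$, the
subfield generated by $x$ and $\tau$ contains all $x_e$. Finally, $\dim Z=m+1$.
\end{proof}

It follows that any subset of $\{0,\dots,m\}$, with its least element in the role of
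$0$, again carries a system with (P1)--(P3). Its varieties $Z$ and $Y$ are projections
of the original ones. In particular, octahedra of both kinds can be treated together.

For $f,g$ of degree one in $v$ we write $\Res_v(f,g):=f_vg-fg_v$.

\begin{lemma}\label{lem:res}
{\rm(a)} Let $f,g\neq0$ have no common variable except $v$. If $\Res_v(f,g)=0$, then $g$
vanishes identically for some value $v\in\PP^1$.

{\rm(b)} Let $f(u,v,p,q)$ and $g(u,v,r,s)$ be irreducible and of degree one in each
variable, and let $(u,v)$ be non-degenerate in $g$. Then $\Res_v(f,g)$ is irreducible,
of degree two in $u$ and of degree one in each of $p,q,r,s$.
\end{lemma}
\begin{proof}
(a) Specialize the other variables of $f$ so that it becomes a non-zero linear form in
$v$. The root of this form is the required value.

(b) We work with homogenized polynomials. Let $U(u,p)$ be the matrix of $f$ as a
bilinear form in $(v,q)$, and $V(u,r)$ that of $g$ in $(v,s)$. By irreducibility,
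$\det U$ and $\det V$ are non-zero. The resultant is the bilinear form in $(q,s)$ with
the matrix $U^{\top}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)V$, which
has non-zero determinant. So if it is reducible, it has an irreducible factor
$h(u,p,r)$. At a generic point of $h=0$ this matrix vanishes while $U,V\neq0$, so both
$U$ and $V$ are singular. Thus $h$ divides $\det U$ and $\det V$, and depends on $u$
alone. At the root of $h$, part (a) contradicts the non-degeneracy of $(u,v)$. Hence
the form is irreducible, and so it keeps its full degrees after dehomogenization.
\end{proof}

Fix an octahedron $K$. An edge $e\subset K$ lies in two triangles
$\Delta,\Delta'\subset K$ and has an opposite edge $\bar e=K\setminus e$. Put
\[
E_e:=\Res_x(T_\Delta,T_{\Delta'}),\qquad F_e:=\Res_{x_e}(T_\Delta,T_{\Delta'}).
\]
Both polynomials vanish on $Z$. By (P3) and Lemma~\ref{lem:res} they are irreducible,
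$E_e$ is quadratic in $x_e$, and $F_e$ is quadratic in $x$.

\begin{prop}\label{prop:EF}
{\rm(a)} Every element of $\pp_K$ which does not depend on $x_{\bar e}$ is divisible by
$E_e$. In particular, a non-zero multi-affine element of $\pp_K$ depends on all six
fields and is irreducible.

{\rm(b)} Every relation on $Z$ between the five variables of $F_e$ is divisible by
$F_e$. In particular,
\begin{equation}\label{eq:F}
F_e=\gamma F_{\bar e}\qquad\text{with a constant }\gamma\neq0 .
\end{equation}
\end{prop}
\begin{proof}
In both cases the five variables have transcendence degree four, by
Lemma~\ref{lem:tree}. Their relations therefore form a principal prime ideal, generated
by the irreducible polynomial $E_e$, resp.\ $F_e$. If a multi-affine element of $\pp_K$
were reducible, one of its factors would lie in $\pp_K$ and omit a field. For
\eqref{eq:F}, note that $F_e$ and $F_{\bar e}$ depend on the same five variables.
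\end{proof}

For $K=\{0,1,2,3\}$, the corner polynomials of \cite[Section 2]{BPS2} lie in $\pp_K$
and have the same degrees as the $E_e$. By (a), they coincide with the $E_e$ up to
constant factors. We therefore call $E_e=0$ the \emph{corner equations} of $K$, and
abbreviate $E_{0i}$, $F_{0i}$ to $E_i$, $F_i$.

\section{Consistency of octahedron relations}\label{sec:results}

\begin{defi}[Octahedron relation]
An \emph{octahedron relation} of $K$ is a multi-affine element of $\pp_K$. These
relations form a vector space $W_K$.
\end{defi}

By part (b) of the next theorem, these are precisely the multi-affine polynomials which
vanish on all solutions of the corner equations, as in the introduction of \cite{BPS2}.

\begin{theo}[One octahedron]\label{th:one}
For every ABS equation, and more generally for every system with {\rm(P1)--(P3)}, the
following holds for each octahedron $K$.
\begin{itemize}
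\item[\rm(a)] $\dim W_K=4$. A basis is given by the maximal minors of a $3\times4$
matrix whose rows are multi-affine in the three pairs $(x_e,x_{\bar e})$ of opposite
fields, one pair for each row.
\item[\rm(b)] $W_K$ generates the prime ideal $\pp_K$, and $\pp_K$ is the radical of the
ideal of the six corner polynomials.
\item[\rm(c)] Any two octahedron relations have common zeros in $(\PP^1)^6$ which do not
solve the corner equations.
\end{itemize}
\end{theo}

Our main result is the following.

\begin{theo}[Any dimension]\label{th:main}
For every ABS equation, every $m\ge3$ and all admissible parameters, the prime ideal
$\pp$ is generated by the octahedron relations of the $\binom{m+1}{4}$ octahedra. For
the lists $Q$ and $A$, these relations define $Y$ as a scheme in all of $(\PP^1)^N$.
\end{theo}

\begin{cor}[Consistency]\label{cor:cons}
The octahedron relations define a reduced and irreducible variety of dimension $m+1$ in
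$\C^N$. Generic values of $x_1,\dots,x_m,x_{12}$ extend to exactly one solution. Every
solution is a limit of regular ones, and some value $x\in\PP^1$ completes it to a
solution of all equations $Q_{ij}=0$, $T_{ijk}=0$.
\end{cor}
\begin{proof}
The solutions form $Y\cap\C^N$, and $Y$ is the image of $Z$. By Lemma~\ref{lem:tree},
the $m+1$ fields $x_1,\dots,x_m,x_{12}$ generate $\C(Z)=\C(Y)$.
\end{proof}

To prove the theorems, we first find the ideal of $Z$. We then eliminate $x$, first on
one octahedron and afterwards in general.

\section{The ideal of quad-equations and tetrahedron equations}

\begin{prop}\label{prop:Z}
The equations $T_\Delta=0$ define $Z$ as a scheme. In other words, in every affine chart
of $\PP^1\times(\PP^1)^N$ the $T_\Delta$ generate the prime ideal of $Z$.
\end{prop}
\begin{proof}
Let $Z'\supset Z$ be the scheme defined by the $T_\Delta$. We compare the fibres
$Z'_\xi$ and $Z_\xi$ over an arbitrary value $x=\xi\in\PP^1$.

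Write a cycle of the graph as $C=(i_0,\dots,i_r)$, with $i_0$ its least vertex. Define
recursively
\[
\Phi_{i_0i_1i_2}:=T_{i_0i_1i_2},\qquad
\Phi_{i_0\dots i_r}:=\Res_{x_{i_0i_{r-1}}}\bigl(\Phi_{i_0\dots i_{r-1}},T_{i_0i_{r-1}i_r}\bigr).
\]
The form $\Phi_C$ depends on $x$ and is multilinear in the fields of $C$. In every chart
it lies in the ideal of $Z'$. Moreover, $\Phi_C|_{x=\xi}\ne0$. For triangles this is
(P1). The induction step is Lemma~\ref{lem:res}(a) together with (P3), which applies
because the eliminated edge contains the least vertex of its triangle.

Choose homogeneous coordinates $x_e=(u_e:v_e)$ so that no $\Phi_C|_{x=\xi}$ vanishes at
the point where all $v_e=0$. On $S=\C[u_e,v_e]$ take a term order with $u_e>v_e$. Then
$\Phi_C|_{x=\xi}$ has the leading monomial $\prod_{e\in C}u_e$. Let $\nn$ be the ideal
generated by these monomials, and let $I\subset S$ be the multi-homogeneous ideal of the
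scheme $Z_\xi$. We have $\nn\subset\operatorname{in}(I)$ and claim equality.

A monomial lies outside $\nn$ exactly when the edges $e$ for which $u_e$ divides it form
a forest. In multidegree $(d,\dots,d)$ there are $td^m+O(d^{m-1})$ such monomials, where
$t$ is the number of spanning trees. Suppose that $\operatorname{in}(I)$ contains a
monomial outside $\nn$. Extending its forest to a spanning tree, we see that it divides
at least $d^m+O(d^{m-1})$ of the monomials just counted. Therefore
\begin{equation}\label{eq:count}
\dim(S/I)_{(d,\dots,d)}\le(t-1)d^m+O(d^{m-1}).
\end{equation}
On the other hand, $Z$ is integral and dominates $\PP^1$, so it is flat over $\PP^1$,
and the Hilbert polynomial of $Z_\xi$ does not depend on $\xi$. Its coefficient of $d^m$
is the sum, over all sets $\sigma$ of $m$ edges, of the degrees of the projections
$Z\to\PP^1\times(\PP^1)^\sigma$, where non-dominant projections count as zero. By
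Lemma~\ref{lem:tree}, each spanning tree contributes $1$. This contradicts
\eqref{eq:count}.

Hence the $\Phi_C|_{x=\xi}$ form a Gr\"obner basis of $I$, and $Z'_\xi=Z_\xi$ as
schemes. By flatness of $Z$, the sequence
$0\to\mathcal I\to\mathcal O_{Z'}\to\mathcal O_Z\to0$ stays exact on each fibre. So all
fibres of $\mathcal I$ vanish, and $\mathcal I=0$ by Nakayama's lemma.
\end{proof}

\section{The four relations of one octahedron}

We prove Theorem~\ref{th:one}. We may assume $m=3$ and $K=\{0,1,2,3\}$, and we write
$W=W_K$.

\begin{lemma}\label{lem:upper}
$\dim W\le4$.
\end{lemma}
\begin{proof}
The eight multi-affine monomials in $x_{12},x_{13},x_{23}$ are linearly independent over
$\C(x_1,x_2)$ in $\C(Z)$. Indeed, in a linear dependence we could express $x_{12}$ as a
M\"obius function of $x$. This would give a non-zero relation between
$x,x_1,x_2,x_{13},x_{23}$ of degree at most one in $x$, whereas all such relations are
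divisible by $F_3$. The same holds over $\C(x_1,x_3)$ and $\C(x_2,x_3)$.

Linear independence survives generic specialization. So for generic $c_1,c_2,c_3$ and
each $i\in\{1,2,3\}$, the regular solutions with $x_j=c_j$ for all $j<i$ satisfy no
non-zero multi-affine relation between $x_{i+1},\dots,x_3,x_{12},x_{13},x_{23}$.

Let $0\ne\omega\in W$, and substitute $x_1=c_1$, $x_2=c_2$, $x_3=c_3$ in turn. If the
polynomial became zero at the $i$-th step, then just before that step it would be
$x_i-c_i$ times a relation of the excluded kind. Hence the substitution is injective on
$W$. The resulting multi-affine polynomial in $x_{12},x_{13},x_{23}$ vanishes when these
are three given non-constant M\"obius functions of $x$. Evaluation on such a triple maps
the 8-dimensional space of multi-affine polynomials onto the 4-dimensional space of
binary cubics. Its kernel has dimension four.
\end{proof}

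The next construction polarizes the formulas of \cite[Theorems 4.1 and 5.1]{BPS2}.

\begin{lemma}\label{lem:lower}
After multiplying $E_{23}$ by a suitable non-zero constant, put
\begin{equation}\label{eq:R}
\begin{gathered}
R_1:=\frac12\Bigl(\frac{\partial E_1}{\partial x_1}+\frac{\partial E_{23}}{\partial x_{23}}\Bigr),\\
R^{(1)}(y,z):=(z-x_{23})E_1+(y-x_1)E_{23}+(y-x_1)(z-x_{23})R_1 .
\end{gathered}
\end{equation}
Then $R^{(1)}(y,z)\in W$ for all $y,z\in\C$, and these relations span a space of
dimension at least three.
\end{lemma}
\begin{proof}
For $f,g$ of degree one in each of $u,v$, one has
$\disc_u\Res_v(f,g)=\disc_v\Res_u(f,g)$. Both sides equal Cayley's hyperdeterminant of
the pair; see \cite[Lemma 1]{ABS2}. With \eqref{eq:F} this gives
\[
\disc_{x_1}E_1=\disc_xF_1=\gamma^2\disc_xF_{23}=\gamma^2\disc_{x_{23}}E_{23}.
\]
At a root of a quadratic polynomial, the discriminant is the square of the derivative.
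Hence $(\partial E_1/\partial x_1)^2-\gamma^2(\partial E_{23}/\partial x_{23})^2\in\pp$.
As $\pp$ is prime, multiplying $E_{23}$ by $\gamma$ or by $-\gamma$ gives $R_1\in\pp$,
and then $R^{(1)}(y,z)\in\pp$.

The polar form $\widehat E_1(x_1,y)=E_1+\frac12(y-x_1)\,\partial E_1/\partial x_1$ is
multi-affine and symmetric in $x_1,y$. Define $\widehat E_{23}(x_{23},z)$ likewise. Then
\[
R^{(1)}(y,z)=(z-x_{23})\widehat E_1(x_1,y)+(y-x_1)\widehat E_{23}(x_{23},z).
\]
This is multi-affine and changes sign under $(y,z)\leftrightarrow(x_1,x_{23})$. So it
equals $\nu(y,z)^{\top}\Lambda\,\nu(x_1,x_{23})$, where $\nu(y,z)=(1,y,z,yz)^{\top}$ and
$\Lambda$ is a skew-symmetric matrix depending on the other four fields.

If the span had dimension at most two, $\Lambda$ would annihilate two independent
constant vectors. Being skew-symmetric, it would then be a polynomial multiple of a
constant matrix. Since $R^{(1)}(x_1,z)=(z-x_{23})E_1$, the polynomial $E_1$ would be the
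product of a polynomial in $x_1$ and a polynomial in the other four fields. This
contradicts its irreducibility.
\end{proof}

We use the following theorem of Eagon and Northcott \cite{EN}. Consider a proper ideal
in a polynomial ring generated by the maximal minors of an $r\times s$ matrix, $r\le s$.
Its minimal primes have codimension at most $s-r+1$. If the ideal has exactly this
codimension, it has no embedded primes.

\begin{proof}[Proof of Theorem~\ref{th:one}]
(a) Let $\omega=(\omega_1,\dots,\omega_d)^{\top}$ be a basis of $W$. Define $R^{(2)}$,
$R^{(3)}$ by permuting the indices in Lemma~\ref{lem:lower}, and expand
$R^{(i)}(y,z)=\sum_aM_{ia}(y,z)\,\omega_a$. Let $M$ be the $3\times d$ matrix with the
entries $M_{ia}(x_i,x_{jk})$, where $\{i,j,k\}=\{1,2,3\}$. By \eqref{eq:R},
$R^{(i)}(x_i,x_{jk})=0$ identically, that is,
\[
M\omega=0 .
\]
The rows of $M$ depend on disjoint pairs of variables, and the values of each row span a
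space of dimension at least three. Hence $M$ has generic rank three. This forces
$d\ge4$, so $d=4$ by Lemma~\ref{lem:upper}.

The vector of signed maximal minors also spans the kernel of $M$, so it equals $f\omega$
with a non-zero rational function $f$. By Proposition~\ref{prop:EF}(a), the $\omega_a$
are coprime, so $f$ is a polynomial. The minors are multi-affine and the $\omega_a$
depend on all six fields, so $f$ is constant.

(b) Let $J$ be the ideal generated by $W$. It contains $E_1=R^{(1)}(x_1,x_{23}+1)$, and
similarly all $E_e$. The six $E_e$ vanish at a point exactly when the four $T_\Delta$,
as linear forms in $x$, have a common root in $\PP^1$. By Proposition~\ref{prop:Z}, this
means that the point lies in $Y$. So $\pp$ is the radical both of the corner ideal and
of $J$. In particular, $J$ has codimension two, and by (a) and \cite{EN} it is
$\pp$-primary.

Write $Q_{12}=ax+b$. By Lemma~\ref{lem:tree}, $a\notin\pp$. By Proposition~\ref{prop:Z},
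any $f\in\pp$ is a combination of the $T_\Delta$ with coefficients in $\R[x]$.
Substitute $x=-b/a$. Then $Q_{12}$ becomes zero, and each other $T_\Delta$ becomes a
corner polynomial divided by $a$. Hence $a^rf\in J$ for some $r$. As $J$ is
$\pp$-primary, $f\in J$.

(c) We may assume that the two relations are $\omega_1,\omega_2$. Both vanish on the set
$\Sigma\subset(\PP^1)^6$ where the last two columns of $M$ are linearly dependent. The
entries of one column depend on disjoint variables and so have a common zero. Thus
$\Sigma$ is non-empty, and $\dim\Sigma\ge4$ by \cite{EN}. If $\Sigma\subset Y$, then
$\Sigma=Y$. The $2\times2$ minors of the two columns would then be octahedron relations
in only four fields, hence zero. This would give $\Sigma=(\PP^1)^6$, a contradiction.
\end{proof}

\section{Relations between several octahedra}\label{sec:many}

Let $J\subset\pp$ be the ideal of $\R$ generated by all $\pp_K$. In view of
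Theorem~\ref{th:one}(b), we have to prove $J=\pp$. Write
\[
T_\Delta=a_\Delta x+b_\Delta,\qquad
[\Delta,\Delta']:=a_\Delta b_{\Delta'}-a_{\Delta'}b_\Delta .
\]
If $\Delta$ and $\Delta'$ share an edge, the bracket is a corner polynomial and lies in
$J$. Since $b_\Delta=-xa_\Delta$ on $Z$, we have for $\lambda_\Delta\in\R_K$:
\begin{equation}\label{eq:local}
\sum_{\Delta\subset K}\lambda_\Delta a_\Delta\in\pp_K\quad\Longrightarrow\quad
\sum_{\Delta\subset K}\lambda_\Delta b_\Delta\in\pp_K .
\end{equation}

The elimination of $x$ reduces to a statement on the syzygies of the $a_\Delta$.

\begin{lemma}\label{lem:elim}
Let $A$ be $\R$ or a localization of $\R$. Suppose that for all $\lambda_\Delta\in A$,
\begin{equation}\label{eq:syz}
\sum_\Delta\lambda_\Delta a_\Delta=0\quad\Longrightarrow\quad
\sum_\Delta\lambda_\Delta b_\Delta\in JA .
\end{equation}
Then $JA=\pp A$.
\end{lemma}
\begin{proof}
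Let $\mathfrak a\subset A$ be the ideal generated by the $a_\Delta$. By \eqref{eq:syz},
the rule $a_\Delta\mapsto b_\Delta$ defines an $A$-linear map
$\varphi:\mathfrak a\to A/JA$.

Let $\omega\in\pp_K$. Apply Proposition~\ref{prop:Z} to $K$ in the chart with the
coordinate $x'=1/x$. It shows that $\omega$ is a combination of the
$a_\Delta+x'b_\Delta$, $\Delta\subset K$, over $\R_K[x']$. Putting $x'=0$, we get
$\omega=\sum_{\Delta\subset K}\lambda_\Delta a_\Delta$ with $\lambda_\Delta\in\R_K$.
Together with \eqref{eq:local}, this proves $JA\subset\mathfrak a$ and $\varphi(JA)=0$.

Now let $f\in\pp$. By Proposition~\ref{prop:Z}, $f=\sum\lambda_\Delta(x)T_\Delta$ with
$\lambda_\Delta(x)\in\R[x]$. Write $\sum\lambda_\Delta(x)a_\Delta=\sum_rg_rx^r$ with
$g_r\in\mathfrak a$. Comparison of the powers of $x$ gives, modulo $JA$,
\[
f\equiv\varphi(g_0),\qquad g_{r-1}\equiv-\varphi(g_r)\quad(r\ge1).
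\]
For large $r$ we have $g_r=0$. Descending induction shows that all $g_r$ lie in $JA$,
and hence so does $f$.
\end{proof}

\begin{prop}\label{prop:tame}
Assume {\rm(P1)--(P3)}, and let $A$ be the local ring of a tame point $p$. Then
$JA=\pp A$.
\end{prop}
\begin{proof}
The claim does not depend on the choice of affine coordinates on the factors $\PP^1$.
Fix two fields of $T_\Delta$ at their values at $p$, and let $x_e$ be the third one. By
tameness we obtain a non-zero bilinear form in $(x,x_e)$. Its value at $(\infty,\infty)$
is $\partial a_\Delta/\partial x_e$ at $p$. After generic M\"obius transformations of all
fields, we may therefore assume that $p$ is finite and
\begin{equation}\label{eq:units}
\frac{\partial a_\Delta}{\partial x_e}(p)\neq0\qquad\text{for all }e\subset\Delta .
\end{equation}
We verify \eqref{eq:syz} in three steps. Let $t_\Delta=(a_\Delta,b_\Delta)\in(A/JA)^2$.

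\medskip\noindent\emph{Step 1: a syzygy for each octahedron.}
For $K=\{i,j,k,l\}$ and $e=ij$, the coefficient of $x^2$ in \eqref{eq:F} reads
\[
\frac{\partial a_{ijk}}{\partial x_{ij}}a_{ijl}-\frac{\partial a_{ijl}}{\partial x_{ij}}a_{ijk}
=\gamma\Bigl(\frac{\partial a_{ikl}}{\partial x_{kl}}a_{jkl}-\frac{\partial a_{jkl}}{\partial x_{kl}}a_{ikl}\Bigr).
\]
By \eqref{eq:units} and \eqref{eq:local}, we obtain units $\varepsilon_\Delta\in A$,
depending on $K$, with
\begin{equation}\label{eq:four}
\sum_{\Delta\subset K}\varepsilon_\Delta a_\Delta=0\ \text{ in }A,\qquad
\sum_{\Delta\subset K}\varepsilon_\Delta t_\Delta=0\ \text{ in }(A/JA)^2 .
\end{equation}

\medskip\noindent\emph{Step 2: all brackets vanish in $A/JA$.}
First consider triangles with exactly one common vertex. Fix a set $L$ of five vertices.
For every ordering $(i,j,k,l,n)$ of $L$ put
\[
w(i,j,k,l,n):=[ijk,iln]\in A/JA .
\]
Take the determinant of $t_{ijk}$ with \eqref{eq:four} for $K=\{i,j,l,n\}$. The triangles
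$ijl$ and $ijn$ share an edge with $ijk$ and drop out, leaving
\begin{equation}\label{eq:move}
\varepsilon_{iln}[ijk,iln]+\varepsilon_{jln}[ijk,jln]=0 .
\end{equation}
So exchanging the arguments of $w$ in positions $1,2$ multiplies $w$ by a unit. The same
holds for positions $1,4$ by symmetry, and trivially for $2,3$ and $4,5$. These four
transpositions generate the symmetric group, so all values of $w$ are unit multiples of
each other.

Suppose that $a_{ijl}(p)\ne0$ for some triangle $ijl\subset L$. Then $t_{ijk}$ and
$t_{iln}$ are both multiples of $t_{ijl}$, and $w=0$.

It remains to treat the case where $a_\Delta(p)=0$ for all $\Delta\subset L$. Let
$\ell_\Delta$ be the differential of $a_\Delta$ at $p$. By \eqref{eq:units} it involves
all three $dx_e$, $e\subset\Delta$. By \eqref{eq:four},
\begin{equation}\label{eq:diff}
\sum_{\Delta\subset K}\varepsilon_\Delta(p)\,\ell_\Delta=0\qquad(K\subset L).
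\end{equation}
We claim that the $T_{ijk}$ can be rescaled by constants, and taken skew-symmetric in
their indices, so that
\begin{equation}\label{eq:norm}
\ell_{ijk}=u_{ij}+u_{jk}+u_{ki},
\end{equation}
where $u_{ij}=-u_{ji}$ is a non-zero multiple of $dx_{ij}$. Relabel $L$ as
$\{1,\dots,5\}$. Put $u_{12}=dx_{12}$, and let \eqref{eq:norm} for the triangles $12j$
define their scaling and the forms $u_{1j}$, $u_{2j}$. In \eqref{eq:diff} for
$K=\{1,2,j,k\}$, the term $u_{12}$ has to cancel. So $\ell_{12j}$ and $\ell_{12k}$ enter
through
\[
\ell_{12j}-\ell_{12k}=(u_{2j}+u_{k2})-(u_{1j}+u_{k1}).
\]
This forces \eqref{eq:norm} for suitably scaled $T_{1jk}$ and $T_{2jk}$, with one and
the same $u_{jk}$. Finally, $\ell_{345}$ is a combination of
$\ell_{134},\ell_{145},\ell_{153}$ free of the $u_{1j}$. It is thus a multiple of their
sum $u_{34}+u_{45}+u_{53}$, which proves the claim.

Up to a factor, the only linear relation between the four forms \eqref{eq:norm} of
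$\{i,j,l,n\}$ is $\ell_{jln}-\ell_{iln}+\ell_{ijn}-\ell_{ijl}=0$. Hence
$\varepsilon_{jln}(p)=-\varepsilon_{iln}(p)$ in \eqref{eq:move}. Since
$w(j,i,k,l,n)=-[ijk,jln]$, the exchange of positions $1,2$ multiplies $w$ by a unit with
the value $-1$ at $p$. The same is true for the other three transpositions. So an even
permutation multiplies $w$ by a unit $\eta$ with $\eta(p)=1$. But the even permutation
$(j,k)\leftrightarrow(l,n)$ exchanges the two triangles and turns $w$ into $-w$. Thus
$(1+\eta)w=0$, where $1+\eta$ is a unit. Again $w=0$.

Finally, let $\Delta$ and $\Delta'$ be disjoint, and take $i\in\Delta$. By
\eqref{eq:four} for $K=\Delta'\cup\{i\}$, the vector $t_{\Delta'}$ is a combination of
the vectors of three triangles meeting $\Delta$ in $i$. So $[\Delta,\Delta']=0$ as well.

\medskip\noindent\emph{Step 3: arbitrary syzygies.}
The syzygies \eqref{eq:four} satisfy \eqref{eq:syz}. Subtracting multiples of those with
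$0\in K$, we reduce any syzygy to one between the $a_{0ij}$ alone. If one of the
$a_{0ij}$ is a unit, their syzygies are generated by the trivial ones,
$a_\Delta\cdot a_{\Delta'}-a_{\Delta'}\cdot a_\Delta=0$. Otherwise they all vanish at $p$.
Their differentials are then independent by \eqref{eq:units}, since $x_{ij}$ occurs only
in $a_{0ij}$. So they form a regular sequence, and again the trivial syzygies generate.
For a trivial syzygy, \eqref{eq:syz} is the statement of Step~2.
Lemma~\ref{lem:elim} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Equality of ideals can be checked in the local rings of all points. Hence
Propositions~\ref{prop:ABS} and~\ref{prop:tame} give $J=\pp$ for every equation except
$H_3^0$, which is treated in Appendix~\ref{app:H3}. For the lists $Q$ and $A$ all points
of $(\PP^1)^N$ are tame, so the argument applies in every chart.
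\end{proof}

Two examples show the limits of the theorem.

\begin{rem}
Octahedra of the second kind cannot be omitted in general. For $H_3^0$ and
$x_1=\dots=x_m=0$, all $Q_{ij}$ vanish identically. The corner equations and octahedron
relations of the first kind then hold for arbitrary $x_{ij}$. This gives
$\binom m2>m+1$ parameters for $m\ge4$.
\end{rem}

\begin{rem}
The theorem does not extend to the next two layers, formed by the fields $x_{ij}$ and
$x_{ijk}$. Take $Q_1^0$ and $m=6$. Writing $x_{ij}$ as $x_{0ij}$, label these fields by
the triples in $\{0,\dots,6\}$. The octahedra consist of the triples $\{h\}\cup e$, where
$e\subset K$ and $h\notin K$. Give arbitrary values to the seven lines of a Fano plane,
and a common value $c$ to all other triples. No two lines share two points, so each
triangle $\Delta\subset K$ carries at most one value different from $c$. A polynomial
$Q_1^0$ vanishes when three of its arguments coincide. Hence the four $T_\Delta$ of each
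octahedron have the common root $c$, and all octahedron relations hold. This family has
eight parameters, whereas regular solutions depend only on the seven values
$x,x_1,\dots,x_6$.
\end{rem}

\section{Comparison with previously known results}

Single octahedron relations were found for several ABS equations in \cite{BPS1}, and two
independent ones for every equation in \cite{BPS2}. The coefficients of $yz$, $z$ and
$y$ in \eqref{eq:R} are the polynomials $R_1$, $P_1$ and $P_{23}$ of \cite{BPS2}. The
equality of discriminants in Lemma~\ref{lem:lower} is \cite[Lemma 5.2]{BPS2}, and we
follow the idea of its proof, with \eqref{eq:F} replacing the case-by-case check. The
dimension of $W_K$ and the ideal which it generates are not determined there.

For $H_1$, one can take in Theorem~\ref{th:one} the matrix
\[
M=\begin{pmatrix}
1&x_1&x_{23}&x_1x_{23}-\alpha_1\\
1&x_2&x_{13}&x_2x_{13}-\alpha_2\\
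1&x_3&x_{12}&x_3x_{12}-\alpha_3
\end{pmatrix}.
\]
Indeed, its four minors are linearly independent, and the equations
$(x-x_{ij})(x_i-x_j)=\alpha_i-\alpha_j$ imply $(x_2-x_3,\,x_3-x_1,\,x_1-x_2)M=0$. The two
relations $\Omega_1$, $\Omega_2$ given for $H_1$ in \cite[Appendix B]{BPS2} both vanish
on the four-dimensional space
\[
x_1+x_{23}=x_2+x_{13}=x_3+x_{12},
\]
while $E_1$ does not. So the denominators of \cite{BPS2} are unavoidable for this pair.
Nor do the corner polynomials generate $\pp_K$ in general: for $Q_1^0$ they are
homogeneous cubics, whereas $\Omega_1$ is a quadric.

Richardson and Vermeeren \cite{RV2} proved that the quad-equations are equivalent to the
tetrahedron and octahedron equations taken together. They also gave the two octahedron
relations a variational meaning. Boll \cite{Boll} formulated two-dimensional
pluri-Lagrangian systems on root lattices of type $A$, where our two kinds of octahedra
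are on the same footing. Kels \cite{Kels} studied six five-point equations on a hexagon
and their consistency on several polytopes. To our knowledge, the ideal of the solution
variety has not been determined before, even for $m=3$. Statements for generic data do
not settle it, since singularities can destroy global consistency \cite{At}.

The method of Proposition~\ref{prop:Z}, with a monomial ideal generated by the cycles of
a graph, comes from the theory of multiplicity-free varieties; see Brion \cite{Br} and
Ardila and Boocher \cite{AB}. A related family defined by triangle equations appears in
\cite{IKLPR}. The map $\varphi$ in Lemma~\ref{lem:elim} is modelled on unprojection
\cite{PR}.

\section{Conclusion}

The two relations of \cite{BPS2} belong to a four-dimensional space, and it is this
space which describes the solutions of the corner equations exactly. It is also the
object which is multi-dimensionally consistent. For $m=4$, our ten fields and five
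octahedra form the configuration used in \cite{ABS3} for the consistency of single
octahedron type equations. Most of our relations are absent from the classification
obtained there. Taken together, however, they are consistent on this configuration and
on its analogues for all $m$, in the sense of Corollary~\ref{cor:cons}.

Two questions remain open. For the list $H$ and $m\ge4$, we have not treated the points
at infinity which are not tame. For higher layers of the cube, the Fano example shows
that further generators can be necessary, and it would be interesting to know whether
they can be chosen multi-affine.

\appendix
\section{Non-degeneracy of the ABS equations}\label{app:ABS}

Let $s(\alpha)$ stand for $\alpha$ in the cases $Q_1^\delta,Q_2,A_1^\delta,H_1,H_2$, for
$\sin\alpha$ in the cases $Q_3^\delta,A_2$, for $\sinh\alpha$ in the case $H_3^\delta$,
and for $\sn\alpha$ in the case $Q_4$, where $k^2\ne0,1$. The parameters are
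\emph{admissible} if all $s(\alpha_i-\alpha_j)$ with $i\ne j$ are finite and non-zero,
and if, for the lists $Q$ and $A$, the same holds for all $s(\alpha_i)$.

Property (P2) is the tetrahedron property of \cite{ABS1}. The three-leg forms show that
the tetrahedron equations belong to the list $Q$ (see \cite[Section 2.1]{RV1}):
\[
T_{ijk}=Q'(x,x_{ij},x_{ik},x_{jk};\alpha_j-\alpha_i,\alpha_k-\alpha_i).
\]
Here $Q'=Q$ for the list $Q$. For $A_1^\delta$, $A_2$, $H_1$, $H_2$, $H_3^\delta$, the
polynomial $Q'$ is $Q_1^\delta$, $Q_3^0$, $Q_1^0$, $Q_1^1$, $Q_3^0$, respectively, with
$\sinh$ in place of $\sin$ in the last case.

\medskip\noindent\emph{List $Q$.} Up to the factor $s(\alpha_2)s(\alpha_1-\alpha_2)$, the
edge biquadratic $Q_{x_2}Q_{x_{12}}-QQ_{x_2x_{12}}$ is
\begin{align*}
Q_1^\delta:&\quad (x-x_1)^2-\delta\alpha_1^2,\\
Q_2:&\quad (x-x_1)^2-2\alpha_1^2(x+x_1)+\alpha_1^4,\\
Q_3^\delta:&\quad x^2+x_1^2-2\cos\alpha_1\,xx_1-\delta\sin^2\alpha_1,\\
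Q_4:&\quad x^2+x_1^2-2\cn\alpha_1\dn\alpha_1\,xx_1-\sn^2\alpha_1\,(1+k^2x^2x_1^2).
\end{align*}
None of these vanishes identically when one variable is fixed in $\PP^1$; for $Q_4$ this
would force $k^2=1$. By the symmetry of the square, the same holds for all four edges.
A factorization of the homogenized $Q$ would make an edge biquadratic zero, which proves
(P1). Suppose that $Q$ vanishes identically for $(u,v)=(c,c')$. Then $Q|_{u=c}$ has a
factor depending on $v$ alone. So the two biquadratics which depend on $u$ but not on
$v$ vanish at $u=c$. At least one of them belongs to an edge, a contradiction. Hence all
pairs are non-degenerate.

\medskip\noindent\emph{List $A$.} The substitutions $x_i\mapsto-x_i$ and
$x_i\mapsto1/x_i$ turn $A_1^\delta$ into $Q_1^\delta$ and $A_2$ into $Q_3^0$,
respectively.

\medskip\noindent\emph{List $H$.} The edge biquadratics are non-zero multiples of $1$,
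$x+x_1+\alpha_1$ and $xx_1+\delta e^{\alpha_1}$, which gives (P1). The four coefficients
of $Q_{12}$, as a polynomial in $x_2,x_{12}$, span all multi-affine polynomials in
$x,x_1$. So $(x,x_1)$ is non-degenerate, and by symmetry so are all edges of the square.
This gives (P3). For tameness it remains to fix finite values of $x_1,x_2$. For $H_1$ and
$H_3^1$, the term of $Q_{12}$ free of $x$ and $x_{12}$ is a non-zero constant. For
$H_2$, the coefficients of $x$ and $x_{12}$ add up to $2(\alpha_2-\alpha_1)\neq0$. This
proves Proposition~\ref{prop:ABS}.

\section{The case $H_3^0$}\label{app:H3}

Here the points with $x_i=x_j=0$ are not tame. We verify \eqref{eq:syz} directly for
$A=\R$. All letter indices below run from $1$ to $m$. Put $q_i=e^{2\alpha_i}$,
$z_i=e^{\alpha_i}x_i$ and $y_{ij}=e^{-\alpha_i-\alpha_j}x_{ij}$. With a suitable scaling
of $T_{jkl}$, and with sums taken over the cyclic permutations of $(j,k,l)$, we have
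\begin{align*}
a_{0ij}&=z_i-z_j, & b_{0ij}&=y_{ij}(q_iz_j-q_jz_i)=:b_{ij},\\
a_{jkl}&=\textstyle\sum(q_j-q_k)y_{jk}, & b_{jkl}&=\textstyle\sum(q_j-q_k)q_ly_{jl}y_{kl}.
\end{align*}
The syzygies
\begin{equation}\label{eq:H3}
a_{0ij}+a_{0jk}+a_{0ki}=0,\qquad a_{jkl}-a_{ikl}+a_{ijl}-a_{ijk}=0
\end{equation}
each involve only one octahedron. By \eqref{eq:local}, the $b_\Delta$ satisfy the same
equations modulo $J$. With \eqref{eq:H3}, any syzygy reduces to one between the
$a_{01j}$ and $a_{1jk}$. These are independent linear forms, so their syzygies are
generated by the trivial ones. It thus suffices to show that their brackets lie in $J$.

The brackets $[01j,01k]$ are corner polynomials. The brackets $[1jk,1ln]$ are relations
of the subsystem on $\{1,\dots,m\}$. All points of this subsystem are tame, so they lie
in $J$ by Proposition~\ref{prop:tame}. For the mixed brackets put $b_{ii}=0$ and
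\[
g_{i;jk}:=y_{jk}(q_jb_{ik}-q_kb_{ij}),\qquad
G_{i;jkl}:=z_ib_{jkl}-g_{i;jk}-g_{i;kl}-g_{i;lj}.
\]
On $Z$ we have $b_{ij}=x(z_j-z_i)$, and therefore
$g_{i;jk}=x\bigl(b_{jk}-z_i(q_j-q_k)y_{jk}\bigr)$. The cyclic sum of these terms equals
$-xz_ia_{jkl}=z_ib_{jkl}$. Hence $G_{i;jkl}\in\pp$.

If $i\in\{j,k,l\}$, then $G_{i;jkl}$ involves only the octahedron $\{0,j,k,l\}$ and lies
in $J$. For the other $i$, the skew-symmetry of $g_{i;jk}$ in $j,k$ gives
\[
G_{i;jkl}-G_{i;ikl}+G_{i;ijl}-G_{i;ijk}=z_i(b_{jkl}-b_{ikl}+b_{ijl}-b_{ijk})\in J,
\]
so $G_{i;jkl}\in J$ as well. Modulo $J$ we have $b_{ik}-b_{hk}\equiv b_{ih}$, and hence
$g_{i;jk}-g_{h;jk}\equiv(q_j-q_k)y_{jk}b_{ih}$. It follows that
\[
[0ih,jkl]=(z_i-z_h)b_{jkl}-a_{jkl}b_{ih}\equiv G_{i;jkl}-G_{h;jkl}\equiv0 \pmod J .
\]
Lemma~\ref{lem:elim} now gives $J=\pp$.

\end{document}
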